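\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\var}{\mathsf{u}}
\newcommand{\varw}{\mathsf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ps}{\vec{p}}
\newcommand{\zs}{\vec{z}}
\newcommand{\ws}{\vec{w}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Ord}{\mathrm{Ord}}

\begin{document}
\title{Rational tangle replacements, band moves\\ and link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Eftekhary's theorem that torsion in link Floer homology bounds the rational distance and the orientation-preserving rational distance of two links from below. If $K'$ is obtained from $K$ by a rational replacement, one band move turns $K'$ into a connected sum $K\#L$. The band is handled by two explicit maps of grid complexes, and $L$ is discarded by the K\"unneth formula. No Floer-theoretic computation for rational tangles is needed.
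\end{abstract}

\section{Introduction}

Alishahi and Eftekhary found that torsion in knot Floer homology bounds the Gordian distance \cite{AE}. Similar bounds followed in Khovanov homology, where Iltgen, Lewark and Marino showed that crossing changes may be replaced by a much larger class of moves \cite{ILM}. Eftekhary then proved the corresponding result in link Floer homology \cite{E22}. We recall the moves, in his notation.

\begin{defn}\label{def:moves}
A tangle in a ball $B\subset S^3$ is \emph{trivial} if it is isotopic, relative to its endpoints, to a union of disjoint arcs on $\partial B$. A trivial tangle with two strands is \emph{rational}. A \emph{rational replacement} (RR) exchanges a rational tangle $K\cap B$ in a link $K$ for another one with the same endpoints. It is \emph{orientation-preserving} (an ORR) if the orientations of the two links agree outside $B$. It is \emph{proper} (a PRR) if the two tangles pair the endpoints in the same way. In that case the new link inherits its orientation from $K$, so a PRR is an ORR. The least numbers of RRs, ORRs and PRRs leading from $K$ to $K'$ are denoted by $u'_q(K,K')$, $u''_q(K,K')$ and $u_q(K,K')$. Minimizing over unlinks $K'$ defines $u'_q(K)$, $u''_q(K)$ and $u_q(K)$.
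\end{defn}

A \emph{marking} $\ps$ of an oriented link $K$ is a finite subset which meets every component. The pair $(K,\ps)$ is represented by a Heegaard diagram with basepoint sets $\zs$ and $\ws$, each of size $|\ps|$. Its link Floer complex $\CF(K,\ps)$ is free over $\F[\var,\varw]$, where $\F=\mathbb{Z}/2$, and the differential counts a disk $\phi$ with weight $\var^{n_{\zs}(\phi)}\varw^{n_{\ws}(\phi)}$. We use the two quotient algebras
\[
\A=\F[\var,\varw]/(\varw)\qquad\text{and}\qquad \A'=\F[\var,\varw]/(\varw-\var),
\]
both identified with $R=\F[\var]$. Let $\tf_q(K,K')$ be the least $k\geq0$ for which there are markings with $|\ps|=|\ps\,'|$ and $R$-linear chain maps
\[
f:\CF(K,\ps)\otimes\A\to\CF(K',\ps\,')\otimes\A,\qquad
f':\CF(K',\ps\,')\otimes\A\to\CF(K,\ps)\otimes\A,
\]
such that $ff'$ and $f'f$ are both chain homotopic to $\var^k$. Using $\A'$ in place of $\A$ defines $\tf'_q(K,K')$. As in \cite[Sections 1 and 4]{E22}, no grading condition is imposed on these maps.

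\begin{thm}[{Eftekhary \cite[Theorem 1.2]{E22}}]\label{thm:main}
All oriented links $K$ and $K'$ satisfy
\[
\tf_q(K,K')\leq u''_q(K,K')\leq u_q(K,K')\qquad\text{and}\qquad \tf'_q(K,K')\leq u'_q(K,K').
\]
Moreover, if $U$ is the unknot, then $\tf_q(K,U)\leq u''_q(K)\leq u_q(K)$ and $\tf'_q(K,U)\leq u'_q(K)$.
\end{thm}

The proof in \cite{E22} builds Heegaard triples for a replacement $T\leadsto T'$, reduces to a four-pointed sphere, and analyses the holomorphic triangles there for every slope. Eftekhary later gave a second proof, which also covers trivial tangles with more strands \cite{E24}. It keeps the triangle maps and composes them using a Heegaard quadruple. It then identifies one triangle map with the map of a decorated band cobordism on $L\#\overline L$, where $L=T\cup T'$.

Both proofs construct a pair of maps and control both of its compositions. Our starting point is that a one-sided estimate is enough. We attach to each link a sequence of numbers $r_0\geq r_1\geq\cdots$, and observe that $K'$ is one band move away from $K\#L$. This gives
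\[
r_{j+1}(K)\ \leq\ r_{j+1}(K\#L)\ \leq\ r_j(K').
\]
Exchanging the roles of $K$ and $K'$ gives a second estimate, and the maps $f,f'$ can then be written down by hand. Heegaard triples, quadruples and functoriality for decorated cobordisms do not enter. We quote only the basic facts (F1)--(F3) below, none of which concerns tangles.

Several ingredients come from earlier work. The link $L$ appears in \cite{E24}. The combination of a band estimate with the K\"unneth formula is modelled on the bridge index bound of Juh\'asz, Miller and Zemke \cite{JMZ}. Band estimates for the torsion order are in \cite{JMZ} and, for non-orientable bands, in \cite{GM}. The maps of Section~\ref{sec:grid} are the saddle maps of Sarkar \cite{Sar} and Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS15,OSS17}, and we verify them directly. Sorted sequences of torsion orders are compared in \cite[Section 4]{E22}, and matching summands by length is familiar from persistence theory \cite{BL}.

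\section{Band moves for rational tangle replacements}\label{sec:bands}

We treat $\A$ and $\A'$ together. Fix one of them, and write $C(K,\ps)$ for the resulting complex over $R$ and $H(K,\ps)$ for its homology. We omit $\ps$ when it has one point on each of the $|K|$ components of $K$.

\medskip\noindent\textbf{Convention.} Over $\A$, all replacements and band moves are required to respect orientations. Over $\A'$ they are arbitrary. In the latter case the differential depends only on $\zs\cup\ws$, so $C(K,\ps)$ does not depend on the orientation of $K$.

\medskip We use the following standard facts.
\begin{itemize}
\item[(F1)] \emph{Invariance.} The chain homotopy type of $C(K)$ is a link invariant \cite{OS}, and $C(K,\ps)$ is homotopy equivalent to a direct sum of $2^{|\ps|-|K|}$ copies of $C(K)$. (See \cite[Proposition 5.3]{Zem}, whose off-diagonal terms vanish with our variables, and \cite[Section 2]{OSS17}.) For an unlink $K$, the complex $C(K)$ is homotopy equivalent to $R^{2^{|K|-1}}$ with zero differential.
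\item[(F2)] \emph{K\"unneth formula.} For a connected sum along any components, $C(K\#L)\simeq C(K)\otimes_R C(L)$ \cite[Section 11]{OS}.
\end{itemize}

Let $E_\infty$ be the complex $R$ with zero differential. For an integer $n\geq0$, let $E_n$ be the free complex on generators $a,b$ with $da=\var^nb$ and $db=0$. Note that $E_0$ is contractible. The complex $C(K,\ps)$ is finitely generated and free, and it has a grading in which $\var$ and $d$ both have degree $-1$. By Smith normal form, it is a direct sum of complexes $E_n$ with $0\leq n\leq\infty$. For $j\geq0$, set
\[
r_j(K)=2^{1-|\ps|}\cdot\#\{\text{summands $E_n$ of $C(K,\ps)$ with } j<n\leq\infty\}.
\]
The number of these summands is the least number of generators of the $R$-module $\var^jH(K,\ps)$. By (F1), $r_j(K)$ is a link invariant which does not depend on $\ps$, and it equals $1$ for every unlink.

\begin{lem}\label{lem:sum}
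If $K'$ is obtained from $K$ by a rational replacement, then one band move turns $K'$ into $K\#L$ for some link $L$. If the replacement respects orientations, so does the band move, and the summand $K$ has its given orientation.
\end{lem}

\begin{proof}
Write $K=X\cup T$ and $K'=X\cup T'$, where $T$ and $T'$ lie in a ball $B$ and $X$ lies outside it. Isotope $T$, fixing its endpoints, to two disjoint arcs $\gamma_0,\gamma_1$ on $S=\partial B$. Choose a collar $S\times[-1,1]$ of $S=S\times\{0\}$ which meets $K'$ in $\partial T\times[-1,1]$, and perform the band move on $K'$ along $\gamma_1\times[-1,1]$.

The new link meets $S$ only in the two points $\partial\gamma_0$. It is therefore the connected sum of the two links obtained by closing its outer and inner parts with $\gamma_0$. Up to isotopy, these are
\[
X\cup\gamma_0\cup\gamma_1=K\qquad\text{and}\qquad T'\cup\gamma_0\cup\gamma_1=:L.
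\]
For an ORR, the arc $\gamma_1$ joins a point where $K'$ enters $B$ to a point where it leaves $B$, because this is true for $K$. So the band respects orientations, and the orientation of $X$ is unchanged.
\end{proof}

\begin{lem}\label{lem:band}
If $J$ and $J'$ differ by a band move, then $r_{j+1}(J)\leq r_j(J')$ for all $j\geq0$.
\end{lem}

We prove Lemma~\ref{lem:band} in the next section. The two lemmas give the one-sided estimate.

\begin{thm}\label{thm:step}
If $K'$ is obtained from $K$ by a rational replacement, then $r_{j+1}(K)\leq r_j(K')$ for all $j\geq0$.
\end{thm}

\begin{proof}
Let $L$ be any link. For large $j$, the number $r_j(L)$ is constant and counts only the summands $E_\infty$. By Lemma~\ref{lem:band}, applied in both directions, this stable value is unchanged by band moves. Cutting the bands of a connected Seifert surface turns $L$ into the unknot by oriented band moves, so the stable value is $1$. Thus $C(L)$ has $2^{|L|-1}$ summands $E_\infty$.

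By (F2), up to homotopy $C(K\#L)$ has $2^{|L|-1}$ copies of $C(K)$ as a direct summand. Since $|K\#L|=|K|+|L|-1$, we obtain
\begin{equation}\label{eq:sum}
r_j(K)\leq r_j(K\#L)\qquad\text{for all }j\geq0.
\end{equation}
Now take $L$ from Lemma~\ref{lem:sum}. By \eqref{eq:sum} and Lemma~\ref{lem:band}, $r_{j+1}(K)\leq r_{j+1}(K\#L)\leq r_j(K')$.
\end{proof}

\section{Saddle maps in some special grid diagrams}\label{sec:grid}

Consider a link diagram made of horizontal and vertical segments, no two of them collinear, in which vertical segments always cross over horizontal ones. Every link has such a diagram. Its corners are the basepoints of a toroidal grid diagram $G$, and we label them so that horizontal segments run from $\ws$ to $\zs$.
\begin{itemize}
\item[(F3)] \emph{Grid complexes} \cite{MOS}. If $G$ has size $N$, it computes $\CF(K,\ps)$ for a marking with $|\ps|=N$. The generators are the sets $\x$ of lattice points with one point on each horizontal and each vertical circle. The differential counts empty rectangles $\Delta$ from $\x$ to $\y$ with weight $\var^{|\Delta\cap\zs|}\varw^{|\Delta\cap\ws|}$. The northeast and southwest corners of $\Delta$ belong to $\x$, its other two corners belong to $\y$, and $\x$ and $\y$ agree elsewhere.
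\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
After shrinking the band, $J$ and $J'$ are the two smoothings of a four-valent vertex $v$ in a common planar diagram. Make this diagram rectilinear as above, with $v$ at the origin and its four edges heading north, south, east and west. Over $\A$ these edges point alternately towards and away from $v$. In that case we arrange that the two horizontal edges point towards $v$, by rotating the diagram through a quarter turn before straightening it if necessary.

For a small $\epsilon>0$, slide the west, east, south and north edges onto the lines $y=\epsilon$, $y=-\epsilon$, $x=-\epsilon$ and $x=\epsilon$, respectively. The two smoothings are now obtained by placing corners at
\[
P=\{(-\epsilon,\epsilon),(\epsilon,-\epsilon)\}\qquad\text{or at}\qquad P'=\{(\epsilon,\epsilon),(-\epsilon,-\epsilon)\},
\]
as in Figure~\ref{fig:band}. This gives grid diagrams $G$ and $G'$ for the two links, in some order, on the same grid. The point $v$ is a lattice point, and $P\cup P'$ occupies the four squares around it. All other basepoints of $G$ and $G'$ are in the same positions. Over $\A$ they also have the same labels, and the points of $P$ and $P'$ are all labelled $\zs$. Over $\A'$ the labels do not matter. So in both cases each point of $P$ or $P'$ has weight $\var$, and every other basepoint has the same weight in $G$ and in $G'$.

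\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7]
\draw[gray] (-1,-1) grid (1,1);
\draw[gray] (6,-1) grid (8,1);
\fill (0,0) circle (2pt);
\fill (7,0) circle (2pt);
\draw[thick] (-2,.5)--(-.5,.5)--(-.5,-2);
\draw[thick] (2,-.5)--(.5,-.5)--(.5,2);
\draw[thick] (5,.5)--(7.5,.5)--(7.5,2);
\draw[thick] (9,-.5)--(6.5,-.5)--(6.5,-2);
\filldraw[fill=white] (-.5,.5) circle (4pt);
\filldraw[fill=white] (.5,-.5) circle (4pt);
\filldraw[fill=white] (7.5,.5) circle (4pt);
\filldraw[fill=white] (6.5,-.5) circle (4pt);
\end{tikzpicture}
\caption{The diagrams $G$ (left) and $G'$ (right) near the lattice point $v$ (black). The white dots form $P$ and $P'$.}\label{fig:band}
\end{figure}

Set $e(\x)=1$ if $v\in\x$, and $e(\x)=0$ otherwise. Every rectangle $\Delta$ from $\x$ to $\y$ satisfies
\begin{equation}\label{eq:rect}
|\Delta\cap P'|-|\Delta\cap P|=e(\x)-e(\y).
\end{equation}
Indeed, if $v$ is a corner of $\Delta$, then $\Delta$ covers exactly one of the four squares at $v$. That square contains a point of $P'$ when $v\in\x$, and a point of $P$ when $v\in\y$. If $v$ is not a corner, then $\Delta$ covers none of the four squares, two adjacent ones, or all four, and both sides vanish.

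By \eqref{eq:rect}, the maps
\[
g:C(G')\to C(G),\quad \x\mapsto\var^{e(\x)}\x,\qquad\text{and}\qquad
h:C(G)\to C(G'),\quad \x\mapsto\var^{1-e(\x)}\x,
\]
commute with the differentials, rectangle by rectangle. Both compositions equal $\var$. Passing to homology, we see that $\var^{j+1}H(G)=g_*\big(\var^jh_*H(G)\big)$ is a quotient of a submodule of $\var^jH(G')$. The same holds with $G$ and $G'$ exchanged. Over the principal ideal domain $R$, passing to a submodule or a quotient does not increase the least number of generators. Since the two grids have the same size, the lemma follows.
\end{proof}

\section{The torsion invariants and the proof of the main theorem}\label{sec:algebra}

Write $\tf$ for $\tf_q$ over $\A$, and for $\tf'_q$ over $\A'$.

\begin{prop}\label{prop:match}
Let $k\geq0$. If $r_{j+k}(K)\leq r_j(K')$ and $r_{j+k}(K')\leq r_j(K)$ for all $j\geq0$, then $\tf(K,K')\leq k$.
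\end{prop}

\begin{proof}
Choose markings with $|\ps|=|\ps\,'|$. After adding contractible summands $E_0$, we may write
\[
C(K,\ps)\simeq\bigoplus_{i=1}^NE_{n_i}\qquad\text{and}\qquad C(K',\ps\,')\simeq\bigoplus_{i=1}^NE_{n'_i},
\]
with both sequences non-increasing. The first hypothesis says that $n_i>j+k$ implies $n'_i>j$. Hence $n_i\leq n'_i+k$, and likewise $n'_i\leq n_i+k$. So $n_i$ and $n_i'$ are both infinite, or they are finite and differ by at most $k$.

It suffices to construct $f$ and $f'$ for each pair of summands. Between two copies of $E_\infty$, use $1$ and $\var^k$. For $E_m=\langle a,b\rangle$ and $E_n=\langle a',b'\rangle$ with $n\leq m\leq n+k$, use
\[
a\mapsto\var^{m-n}a',\quad b\mapsto b'\qquad\text{and}\qquad a'\mapsto\var^{k-m+n}a,\quad b'\mapsto\var^kb.
\]
These are chain maps, and both compositions equal $\var^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
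Suppose that $k$ replacements lead from $K$ to $K'$. We take them to be ORRs over $\A$, and RRs over $\A'$. The inverse of such a replacement is one of the same kind. Applying Theorem~\ref{thm:step} along the sequence, in each direction, gives the two hypotheses of Proposition~\ref{prop:match}. Therefore $\tf_q(K,K')\leq u''_q(K,K')$ and $\tf'_q(K,K')\leq u'_q(K,K')$. Also $u''_q\leq u_q$, since every PRR is an ORR.

If $K'$ is an unlink, then $r_j(K')=1=r_j(U)$ for all $j$. The hypotheses of Proposition~\ref{prop:match} then hold for the pair $K,U$ as well, which gives the last statement.
\end{proof}

\section{Examples}

\begin{example}
For a crossing change, the link $L$ in Lemma~\ref{lem:sum} is a Hopf link. The lemma is then the familiar fact that a crossing change can be realized by adding a Hopf summand and performing one band move. For a general rational replacement, $L$ is a two-bridge link, but the proof uses only the rank of its Floer homology.
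\end{example}

\begin{example}
The proof of Lemma~\ref{lem:sum} does not use that $T'$ is rational, and it works for any number of strands. Let $T$ be a trivial tangle, isotopic to disjoint arcs $\gamma_0,\dots,\gamma_n$ on $\partial B$, and let $T'$ be an \emph{arbitrary} tangle with the same endpoints. The $n$ bands along $\gamma_1,\dots,\gamma_n$ turn $K'$ into a connected sum $K\#L$. By \eqref{eq:sum} and Lemma~\ref{lem:band},
\[
r_{j+n}(K)\leq r_j(K')\qquad\text{for all }j\geq0.
\]
Let $\Ord(K)$ be the least $j$ such that $\var^j$ annihilates the torsion of $H(K)$. Equivalently, it is the least $j$ with $r_j(K)=1$. Then
\[
\Ord(K)\leq\Ord(K')+n.
\]
As before, this holds over $\A'$ in general, and over $\A$ if the replacement respects orientations. When $T'$ is also trivial, it is \cite[Theorem 1.1]{E24}.
\end{example}

\begin{thebibliography}{OSS17}

\bibitem[AE20]{AE}
A.~Alishahi and E.~Eftekhary. Knot Floer homology and the unknotting number. \emph{Geom. Topol.} 24 (2020), 2435--2469.

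\bibitem[BL15]{BL}
U.~Bauer and M.~Lesnick. Induced matchings and the algebraic stability of persistence barcodes. \emph{J. Comput. Geom.} 6 (2015), 162--191.

\bibitem[Eft22]{E22}
E.~Eftekhary. Rational tangle replacements and knot Floer homology. arXiv:2203.09319.

\bibitem[Eft24]{E24}
E.~Eftekhary. Tangle replacements and knot Floer homology torsions. arXiv:2410.13283.

\bibitem[GM23]{GM}
S.~Gong and M.~Marengon. Non-orientable link cobordisms and torsion order in Floer homologies. \emph{Algebr. Geom. Topol.} 23 (2023). arXiv:2010.06577.

\bibitem[ILM21]{ILM}
D.~Iltgen, L.~Lewark and L.~Marino. Khovanov homology and rational unknotting. arXiv:2110.15107.

\bibitem[JMZ20]{JMZ}
A.~Juh\'asz, M.~Miller and I.~Zemke. Knot cobordisms, bridge index, and torsion in Floer homology. \emph{J. Topol.} 13 (2020), 1701--1724.

\bibitem[MOS09]{MOS}
C.~Manolescu, P.~Ozsv\'ath and S.~Sarkar. A combinatorial description of knot Floer homology. \emph{Ann. of Math.} (2) 169 (2009), 633--660.

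\bibitem[OS08]{OS}
P.~Ozsv\'ath and Z.~Szab\'o. Holomorphic disks, link invariants and the multi-variable Alexander polynomial. \emph{Algebr. Geom. Topol.} 8 (2008), 615--692.

\bibitem[OSS15]{OSS15}
P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o. \emph{Grid homology for knots and links}. Math. Surveys Monogr. 208, Amer. Math. Soc., 2015.

\bibitem[OSS17]{OSS17}
P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o. Unoriented knot Floer homology and the unoriented four-ball genus. \emph{Int. Math. Res. Not.} (2017), 5137--5181.

\bibitem[Sar11]{Sar}
S.~Sarkar. Grid diagrams and the Ozsv\'ath--Szab\'o tau-invariant. \emph{Math. Res. Lett.} 18 (2011), 1239--1257.

\bibitem[Zem17]{Zem}
I.~Zemke. Quasistabilization and basepoint moving maps in link Floer homology. \emph{Algebr. Geom. Topol.} 17 (2017), 3461--3518.

\end{thebibliography}
\end{document}
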